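\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\Large\bfseries\filcenter}{\thesection.}{1ex}{}
\titleformat{\subsection}{\normalfont\normalsize\bfseries}{\thesubsection}{1ex}{}
\titleformat{\subsubsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsubsection.}{1ex}{}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\btau}{\bar\tau}
\renewcommand{\vec}[1]{\mathbf{#1}}

\begin{document}
\title{Crystallographic frameworks with partly forced symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Malestein and Theran characterized the generic planar frameworks that are rigid when all motions must respect an orientation-preserving crystallographic group $\Gamma$. We keep the framework $\Gamma$-symmetric but force only a subgroup $\Gamma'$ on its motions. We characterize infinitesimal rigidity for every $\Gamma'$ containing the translation lattice and, for pinned frameworks, for every sublattice. Both characterizations can be checked in polynomial time. Unless $\mathrm{NP}=\mathrm{coNP}$, no such characterization covers all subgroups of finite index: when $\Gamma$ has a rotation of order three, the problem is coNP-hard.
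\end{abstract}

\section{Introduction}

A \emph{crystallographic framework} is an infinite system of bars and joints in the plane that is invariant under a crystallographic group $\Gamma$. For orientation-preserving $\Gamma$, Malestein and Theran \cite{MT14} determined when a generic framework of this kind has a non-trivial motion that respects all of $\Gamma$. A symmetric structure can also move by losing some of its symmetry. For instance, it may stay periodic while its rotations are broken. The theorem of \cite{MT14} cannot be applied to the smaller group, because a $\Gamma$-symmetric framework is not generic for that group. This paper is about these symmetry-breaking motions.

\subsection{Algebraic setup and combinatorial model}
Identify the plane with $\C$. Let $\Gamma=\Lambda\rtimes C_k$, where $\Lambda$ is a lattice of translations and $C_k$ is the group of order $k\in\{2,3,4,6\}$ of rotations about the origin. We write
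\[
\gamma z=\tau(\gamma)z+c(\gamma),
\]
so that the characters of $\Gamma/\Lambda$ are the powers of $\tau$.

A \emph{colored graph} is a finite directed multigraph $G$, on $n$ vertices, with a color $\gamma_e\in\Gamma$ on each edge. Loops have non-identity colors. Points $p_1,\dots,p_n\in\C$ determine a framework, which has a joint $(\delta,i)$ at $\delta p_i$ and a bar from $(\delta,i)$ to $(\delta\gamma_e,j)$, for all $\delta\in\Gamma$ and all edges $e=ij$. It is \emph{generic} if the real coordinates of the $p_i$ are algebraically independent over the field generated by those of $\Lambda$.

Let $\Gamma'\le\Gamma$ have finite index. A \emph{$\Gamma'$-motion} assigns a velocity $q_x\in\C$ to each joint $x$, located at $p_x$, so that
\begin{align}
&\langle p_y-p_x,\;q_y-q_x\rangle=0 &&\text{for all bars $xy$,}\label{eq:bars}\\
&q_{\gamma x}-\tau(\gamma)q_x\ \text{ is independent of $x$} &&\text{for all $\gamma\in\Gamma'$.}\label{eq:sym}
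\end{align}
The constants in \eqref{eq:sym} allow the representation of $\Gamma'$ to deform, as in \cite{BS10,MT14}. The framework is \emph{$\Gamma'$-rigid} if every $\Gamma'$-motion is \emph{trivial}, that is, induced by an infinitesimal isometry. Thus rigidity always means infinitesimal rigidity here.

\subsection{Main theorem}
The main theorem of \cite{MT14} says that a generic framework is $\Gamma$-rigid exactly when $G$ has a spanning $\Gamma$-colored-Laman subgraph. This is the case $\Gamma'=\Gamma$ of the following result. All the families of graphs are defined in Section~\ref{sec:graphs}.

\begin{theorem}\label{thm:main}
Let $\Lambda\le\Gamma'\le\Gamma$. A generic framework with symmetry group $\Gamma$ is $\Gamma'$-rigid if and only if its colored graph has a spanning $\Gamma$-colored-Laman subgraph and, for each non-trivial character $\chi$ of $\Gamma/\Gamma'$, a $\chi$-Laman subgraph.
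\end{theorem}

For $\Gamma'=\Lambda$ no rotational symmetry is forced, and the theorem decides when a generic crystallographic framework is rigid as a periodic framework with a flexible lattice. The $\chi$-Laman graphs are defined by sparsity counts, with one exception: for $k=4$ and $\chi=\tau^2$ there is an arithmetic condition on the colors. Section~\ref{sec:example} shows why it is needed.

\subsection{Larger unit cells}
When $\Gamma'$ does not contain $\Lambda$, irreducible representations of $\Gamma$ of dimension up to $k$ appear. For pinned frameworks and sublattices there is still a count.

\begin{theorem}\label{thm:pinned}
Let $\Gamma'$ be any finite-index subgroup of $\Lambda$, and let $P$ be a non-empty set of vertices of $G$. A generic framework has no non-zero $\Gamma'$-motion vanishing on the joints over $P$ if and only if $G$ has a $P$-Laman subgraph. In particular, the answer does not depend on $\Gamma'$.
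\end{theorem}

The conditions in Theorems~\ref{thm:main} and~\ref{thm:pinned} can be checked in deterministic polynomial time. For unpinned frameworks, Theorem~\ref{thm:pinned} shows that $\Lambda$-rigidity is at most three edges away from rigidity for all subgroups.

\begin{cor}\label{cor:ultra}
Suppose that some vertex of $G$ has loops colored $\alpha$, $\beta$ and $\alpha+\beta$, for a basis $\alpha,\beta$ of $\Lambda$. If a generic framework on $G$ is $\Lambda$-rigid, then it is $\Gamma'$-rigid for every $\Gamma'$ of finite index.
\end{cor}

One would like a Maxwell--Laman-type theorem for every subgroup of finite index. Our last result shows that arbitrary polynomial equations in roots of unity stand in the way.

\begin{theorem}\label{thm:hard}
Let $k\in\{3,6\}$, let $N$ be coprime to $6$, and put $\Gamma'=N\Lambda\rtimes C_k$. For any $Q_1,\dots,Q_s\in\Z[x]$ there is a colored graph for whose generic frameworks the space of $\Gamma'$-motions, modulo trivial ones, has dimension
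\[
\#\{\zeta\neq1:\ \zeta^N=1,\ Q_1(\zeta)=\dots=Q_s(\zeta)=0\}.
\]
Deciding generic $\Gamma'$-rigidity, with $N$ and the colors given in binary, is coNP-hard, with or without pinning.
\end{theorem}

Hence, unless $\mathrm{NP}=\mathrm{coNP}$, rigidity has in general no certificate that can be verified in time polynomial in the size of $G$ and of generators for $\Gamma'$. These theorems do not settle every case. In particular, we have no exact criterion for unpinned frameworks and proper sublattices, and we do not know whether Theorem~\ref{thm:hard} has an analogue for $k=2,4$.

\subsection{Roadmap and novelty}
Section~\ref{sec:groups} splits the motions into one linear system for each character, and Section~\ref{sec:graphs} gives the combinatorial definitions. The systems depend on the framework only through the slopes of its bars. In Section~\ref{sec:slopes} we develop the tools showing that a dependency not explained by matroid union comes from an algebraic relation among the slopes, and then from an identity between two determinants. Theorems~\ref{thm:main} and~\ref{thm:pinned} are proved in Section~\ref{sec:rigidity}. Section~\ref{sec:hard}, which can be read on its own, builds generic frameworks that compute sums and intersections of subspaces.

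\subsection{History and related work}
The flexible-lattice model is due to Borcea and Streinu \cite{BS10}, and its generic planar theory to Malestein and Theran \cite{MT13,MT14}. Forced symmetry was taken further by Bernstein \cite{B22}, for groups of rotations and translations, and by Esson, Kastis and Schulze \cite{EKS25}, for some groups that reverse orientation. Ross, Schulze and Whiteley \cite{RSW11} used forced-symmetric counts to find motions of periodic frameworks with extra symmetry. Rigidity under all sublattices is studied in \cite{MTu}, which characterizes it for generic periodic frameworks with no rotational symmetry and the minimum number of edge orbits.

For finite groups, the program of finding one count per character is that of Schulze and Tanigawa \cite{ST15}. The near-balanced count comes from Ikeshita and Tanigawa \cite{IT18}. Our Proposition~\ref{prop:resonant} concerns finite frameworks with six-fold symmetry, for which La Porta and Schulze \cite{LS24} obtain the same counts by inductive constructions. We include a different proof, based on a theorem of Loewy \cite{L86}. The proof of Theorem~\ref{thm:pinned} uses Henneberg's reductions. That of Theorem~\ref{thm:hard} uses von Staudt's construction of addition and Plaisted's encoding of truth values by roots of unity \cite{P84}.

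\section{Groups and characters}\label{sec:groups}

\subsection{One system for each character}
For a power $\psi$ of $\tau$ and an edge $e=ij$, define the linear form
\[
\ell^\psi_e(u)=\psi(\gamma_e)u_j-u_i+
\begin{cases}
c(\gamma_e)u_0&\text{if }\psi=\tau,\\
\overline{c(\gamma_e)}u_0&\text{if }\psi=\btau\ne\tau,\\
0&\text{otherwise.}
\end{cases}
\]
Put $a_e=\ell_e^\tau$, and let $b_e$ be the form with the conjugate coefficients. With indeterminates $z=(z_0,\dots,z_n)$ and $w=(w_0,\dots,w_n)$, the \emph{slope} of $e$ is
\[
t_e=a_e(z)/b_e(w)\in\C(z,w).
\]
For a non-trivial character $\chi$ of $\Gamma/\Lambda$, put $f_e=\ell_e^{\tau\chi}$ and $g_e=\ell_e^{\btau\chi}$. We study the linear system
\begin{equation}\label{eq:system}
f_e(u)=t_e\,g_e(v)\qquad\text{for all edges $e$}
\end{equation}
over $\C(z,w)$. Writing $[\,\cdot\,]$ for the indicator of a statement, set
\[
N_\chi=2n+[\chi=\tau^2]+[\chi=\btau^2]-[\chi=\tau]-[\chi=\btau].
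\]

\begin{lemma}\label{lem:split}
Let $\Lambda\le\Gamma'\le\Gamma$. A generic framework is $\Gamma'$-rigid if and only if it is $\Gamma$-rigid and \eqref{eq:system} has rank $N_\chi$ for each non-trivial character $\chi$ of $\Gamma/\Gamma'$. The rank never exceeds $N_\chi$.
\end{lemma}
\begin{proof}
Complexify, replacing $(q,-\bar q)$ by a pair $(u,v)$ of independent functions on the joints. For a bar $xy$ with vector $d$, equation \eqref{eq:bars} becomes $u_y-u_x=(d/\bar d)(v_y-v_x)$. An element $\gamma\in\Gamma$ sends a solution to the solution $x\mapsto(\btau(\gamma)u_{\gamma x},\tau(\gamma)v_{\gamma x})$. Modulo constants, \eqref{eq:sym} says that $\Gamma'$ acts trivially. So the motions modulo constants split into eigenspaces of the cyclic group $\Gamma/\Gamma'$, and the trivial character gives the $\Gamma$-motions.

In the $\chi$-eigenspace we have $u_{\gamma x}=\psi(\gamma)u_x+h(\gamma)$, with $\psi=\tau\chi$. If $\psi\neq1$, exactly one choice of the additive constant in $u$ makes $h$ vanish on $C_k$. If $\psi=1$, then $h$ vanishes on $C_k$ automatically. On $\Lambda$ the function $h$ is additive, so it is a combination of $c$ and $\bar c$. Conjugating by $C_k$ shows that $c$ can occur only if $\psi=\tau$, and $\bar c$ only if $\psi=\btau$. The same reasoning applies to $v$. For $\chi\ne1$ the eigenspace is therefore the solution set of \eqref{eq:system} in a space of dimension $N_\chi$, with the slopes evaluated at $z=(1,p)$ and $w=(1,\bar p)$.

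Scaling $z$ or $w$ multiplies all slopes by a common factor, which can be absorbed into $v$. So setting $z_0=w_0=1$ does not change the rank. By genericity, neither does substituting $(p,\bar p)$.
\end{proof}

\subsection{The subgroup of a colored graph}
We identify a set $F$ of edges with the subgraph it spans, and write $V(F)$ for its vertex set and $n(F)=|V(F)|$. Changing the joint that represents a vertex is called \emph{switching}. Reversing an edge inverts its color. These operations, and moving the origin, alter the forms only by invertible substitutions and by rescaling, and they do not affect the rank of any subsystem of \eqref{eq:system}.

If $F$ is connected, switch so that a spanning tree has identity colors. The colors of $F$ then generate a subgroup $\Gamma_F$, well defined up to conjugacy. We call $F$ \emph{balanced} if $\Gamma_F$ is trivial, and \emph{$\psi$-balanced} if $\Gamma_F\le\ker\psi$. We call it \emph{rotational} if $\Gamma_F$ is finite and non-trivial. For rotational $F$ we always switch and move the origin so that $c(\gamma_e)=0$ on $F$. The variables with index $0$ then do not occur.

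For arbitrary $F$, let $\epsilon(F)=1$ if the group of some component contains a non-trivial translation, and $\epsilon(F)=0$ otherwise.

\begin{lemma}\label{lem:rank}
The forms $\ell^\psi_e$, $e\in F$, have rank
\[
r_\psi(F)=n(F)-\#\{\text{$\psi$-balanced components of $F$}\}+[\psi\in\{\tau,\btau\}]\,\epsilon(F).
\]
\end{lemma}
\begin{proof}
After switching, a common zero of the forms is constant on each component. If $u_0=0$, the constant can be non-zero exactly on the $\psi$-balanced components. For $\psi\in\{\tau,\btau\}$, a zero with $u_0=1$ amounts to a fixed point of the group of each component. These exist exactly when $\epsilon(F)=0$.
\end{proof}

We write $r=r_\tau$ for the common rank function of the $a_e$ and the $b_e$, and $r_f$, $r_g$ for those of the $f_e$ and the $g_e$. The formula shows that
\begin{equation}\label{eq:dominate}
r_f\le r\qquad\text{and}\qquad r_g\le r.
\end{equation}

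\section{Matroidal sparse graphs}\label{sec:graphs}

\subsection{$\Gamma$-colored-Laman graphs and slope circuits}
Let $d(F)$ be the dimension of the span of the translations in the groups of the components of $F$, taken over $\R$ if $k=2$ and over $\C$ otherwise. Following \cite{MT14}, a graph on $n$ vertices is \emph{$\Gamma$-colored-Laman} if it has $2n+1+2[k=2]$ edges and each non-empty $F$ satisfies
\[
|F|\le 2n(F)-2\,\#\{\text{$\tau$-balanced components of $F$}\}+2d(F)-1.
\]

A non-empty edge set $C$ is a \emph{slope circuit} if $|C|=2r(C)$ and $|F|\le2r(F)-1$ for all non-empty $F\subsetneq C$. For $k\geq 3$ these are the $\Gamma$-colored-Laman circuits of \cite{MT14}.

Let $L_a\subseteq\C^C$ be the image of the linear map $(a_e)_{e\in C}$, and define $L_b,L_f,L_g$ in the same way. Let the columns of a matrix $A$ be a basis of $L_a$, and let $A_S$ consist of its rows indexed by $S$. We call a slope circuit \emph{real} if the numbers
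\begin{equation}\label{eq:real}
\det A_S\cdot\overline{\det A_{C\setminus S}},\qquad |S|=r(C),
\end{equation}
are all real or all purely imaginary. This does not depend on the basis.

\subsection{$\chi$-Laman and $P$-Laman graphs}
A graph is \emph{near-balanced at $x$, with gain $\gamma\neq 1$}, if after switching and reversing edges each edge either has color $1$ or is directed into $x$ and has color $\gamma$. Switching the vertices other than $x$ replaces $\gamma$ by $\gamma^{-1}$.

Let $\chi\ne1$. Unless $(k,\chi)=(4,\tau^2)$, we call a colored graph \emph{$\chi$-sparse} if its non-empty subgraphs $F$ satisfy:
\begin{itemize}
\item[(S1)] $|F|\le r_{\tau\chi}(F)+r_{\btau\chi}(F)$;
\item[(S2)] $|F|\le2n(F)-3$ if $F$ is balanced;
\item[(S3)] $|F|\le2n(F)-1$ if $F$ is rotational and either $\chi$-balanced or near-balanced.
\end{itemize}
For $(k,\chi)=(4,\tau^2)$, we call it \emph{$\chi$-sparse} if it satisfies (S1) and contains no real slope circuit. A \emph{$\chi$-Laman subgraph} of $G$ is a $\chi$-sparse subgraph with $N_\chi$ edges.

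Let $P$ be a non-empty set of vertices. A colored graph is \emph{$P$-sparse} if it satisfies (S2) and each connected subgraph $F$ has
\begin{equation}\label{eq:pinned}
|F|\le\begin{cases}
2|V(F)\setminus P|&\text{if $F$ meets $P$,}\\
2n(F)-2&\text{if $F$ misses $P$ and is $\tau^2$-balanced,}\\
2n(F)-1&\text{otherwise.}
\end{cases}
\end{equation}
A \emph{$P$-Laman subgraph} of $G$ is a $P$-sparse subgraph with $2(n-|P|)$ edges.

\subsection{An example}\label{sec:example}
Let $k=4$, and let $G$ have one vertex and four loops, colored by counterclockwise quarter-turns about distinct centers $o_1,\dots,o_4$. Any three loops are $\Gamma$-colored-Laman, any one is $\tau^{\pm1}$-Laman, and all four form a slope circuit. The numbers \eqref{eq:real} are real multiples of $(o_1-o_2)\overline{(o_3-o_4)}$ and its permutations. By Theorem~\ref{thm:main}, a generic framework is $\Lambda$-rigid unless the centers are collinear or each is the orthocenter of the other three. The second possibility occurs for $0,\,3,\,1+2i,\,1+i\in\Z[i]$. The functions $r_\psi$ are the same for all choices of centers, so they cannot detect it.

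\section{Slopes}\label{sec:slopes}

In this section $f_e$ and $g_e$ may be any linear forms with complex coefficients, until they are specified in Section~\ref{sec:resonant}. An edge set is \emph{independent} if its rows in \eqref{eq:system} are linearly independent. A linear dependency $\sigma$ among the rows is a \emph{stress}, and a solution $(u,v)$ is a \emph{flex}. Given a flex, we put $\theta_e=f_e(u)=t_eg_e(v)$ and say that $e$ is \emph{collapsed} if $\theta_e=0$.

\subsection{Stresses and algebraic dependence}

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] If $F$ is independent, then $|F|\le r_f(F)+r_g(F)$. All flexes of a set $F$ collapse all of its edges if and only if its rows have rank $r_f(F)+r_g(F)$.
\item[(b)] If the slopes of $E$ are algebraically independent over $\C$, and $|F|\le r_f(F)+r_g(F)$ for all $F\subseteq E$, then $E$ is independent.
\item[(c)] Every stress and every flex satisfy $\sum_e\sigma_e\theta_e\,dt_e/t_e=0$.
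\end{itemize}
\end{lemma}
\begin{proof}
The equations of $F$ are conditions on the vector $(f_e(u),g_e(v))_{e\in F}$, which ranges over a space of dimension $r_f(F)+r_g(F)$. This gives (a).

In (b), the Matroid Union Theorem \cite{E65} partitions $E$ into a set on which the $f_e$ are independent and one on which the $g_e$ are. So the rows $x_ef_e-y_eg_e$ are independent for some choice of scalars $x_e,y_e$, and hence for generic ones.

For (c), differentiate $\sum\sigma_ef_e=0$ and $\sum\sigma_et_eg_e=0$, and evaluate the results at $u$ and at $v$. This gives $\sum\theta_e\,d\sigma_e=0$ and $\sum\theta_e\,d\sigma_e+\sum\sigma_e\theta_e\,dt_e/t_e=0$.
\end{proof}

The next lemma is a form of Lov\'asz's theorem on Dilworth truncation \cite{L77}; see also \cite{B22} and the direction network theorem of \cite{MT14}.

\begin{lemma}\label{lem:slopes}
The minimal edge sets with algebraically dependent slopes are the slope circuits.
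\end{lemma}
\begin{proof}
The slopes of $F$ are functions of the ratios of $2r(F)$ quantities, so they are dependent if $|F|\ge2r(F)>0$. It remains to show that a minimal dependent set $C$ has $|C|=2r(C)$.

Take $f=a$ and $g=b$. The row of $e$ is then $a_e(z)\,dt_e/t_e$. Hence the rows have rank $|C|-1$, with a nowhere zero stress $\sigma$, and $(\sigma_ea_e(z))_e$ spans the relations among the $dt_e/t_e$. By Lemma~\ref{lem:basic}(c), every flex has $\theta$ proportional to $(a_e(z))_e$, and $(z,w)$ is a flex. So the rank also equals $2r(C)-1$.
\end{proof}

\begin{lemma}\label{lem:det}
Let $C$ be a slope circuit with $r_f(C)=r_g(C)=r(C)$ and $|F|\le r_f(F)+r_g(F)$ for all $F\subseteq C$. For a diagonal matrix $T$ of indeterminates, and any bases of the four spaces, put
\[
D_{ab}(T)=\det(L_a\mid TL_b),\qquad D_{fg}(T)=\det(L_f\mid TL_g).
\]
These polynomials are non-zero, and $C$ is dependent if and only if they are proportional.
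\end{lemma}
\begin{proof}
They are non-zero by matroid union, and have degree at most one in each variable. The irreducible relation among the slopes of $C$ involves every variable. So each of the two polynomials vanishes at the slopes exactly when it is a constant multiple of this relation. Now $D_{ab}$ vanishes there because $a_e(z)=t_eb_e(w)$, and $D_{fg}$ vanishes there exactly when $C$ is dependent.
\end{proof}

\subsection{Rotational slope circuits}\label{sec:resonant}
We return to the forms $f_e,g_e$ of a character $\chi\ne1$.

\subsubsection{Three explicit flexes}\label{sec:flexes}
A graph with identity colors has the flexes
\begin{equation}\label{eq:body}
u_y=\alpha+\varphi z_y,\qquad v_y=\beta+\varphi w_y .
\end{equation}
A rotational graph with colors in $\ker\chi$ has the flex $(z,w)$. Finally, let a rotational graph be near-balanced at $x$ with gain $\gamma$, and let $l$ be a loop at $x$ colored $\gamma$. Every solution $(u_x,v_x)$ of the equation of $l$ extends to a flex of the graph. Indeed, take \eqref{eq:body} with $\varphi=f_l(u)/a_l(z)=g_l(v)/b_l(w)$ and with the given values at $x$. Then $f_e(u)=\varphi a_e(z)$ and $g_e(v)=\varphi b_e(w)$ for every edge.

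\begin{prop}\label{prop:resonant}
Let $k=6$. A rotational slope circuit that has a flex collapsing no edge is $\chi$-balanced or near-balanced.
\end{prop}

The proof takes the rest of this section.

\subsubsection{Weighted loops}
A non-collapsed loop at $x$ with color $\gamma$ imposes the equation
\[
\frac{u_x}{z_x}=\kappa(\gamma)\frac{v_x}{w_x},\qquad\text{where}\quad
\kappa(\gamma)=\frac{\tau(\gamma)-\chi(\gamma)}{\tau(\gamma)\chi(\gamma)-1},
\]
and the numerator and denominator are non-zero. We use the notation $\kappa(\gamma)$ only in that situation. Then $\kappa(\gamma)=1$ if and only if $\chi(\gamma)=1$. If $\gamma$ has order $2$ or $3$, then $\chi(\gamma)\in\{1,\tau(\gamma),\btau(\gamma)\}$, which forces $\chi(\gamma)=1$. The two elements of order $6$ are inverse to each other, so
\begin{equation}\label{eq:kappa}
\kappa(\gamma)=\kappa(\gamma')\ne1\quad\Longrightarrow\quad\gamma'=\gamma^{\pm1}.
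\end{equation}
This proves the proposition for circuits with one vertex.

For the induction we let a loop at $x$ carry, in place of a color, any \emph{weight} $\kappa\in\C\setminus\{0\}$. Its forms $a,b,f,g$ are $z_x,w_x,u_x,\kappa v_x$, and a component with a loop counts as unbalanced. A connected graph $C$ of this kind, with its other colors in $C_6$, is \emph{resonant} if it is a slope circuit with $2n(C)$ edges and has a flex collapsing no edge. By \eqref{eq:kappa}, it is enough to prove the following.

\begin{lemma}\label{lem:resonant}
A resonant graph $C$ with $n\ge2$ vertices is of one of two types:
\begin{itemize}
\item[(A)] Its non-loop edges are $\chi$-balanced, and all its loops have weight $1$.
\item[(B)] Its non-loop edges are near-balanced at some $x$ with some gain $\gamma$. It has either no loop, or a single loop, at $x$, of weight $\kappa(\gamma)$.
\end{itemize}
\end{lemma}

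Fix a flex $(u,v)$ collapsing no edge. For non-empty $F\subsetneq C$, the slopes $t_e=f_e(u)/g_e(v)$ of $F$ are algebraically independent, so
\begin{equation}\label{eq:strict}
|F|\le r_f(F)+r_g(F)-1.
\end{equation}
Thus $F$ is independent, by Lemma~\ref{lem:basic}(b). Also, any $2n-1$ edges have $r_f=r_g=n$, and Lemma~\ref{lem:det} applies to $C$. If $|F|=2n(F)-1$, then the flexes of $F$ form a line. In that case no coordinate of $(u,v)$ on $V(F)$ is zero, since the ratios of these coordinates generate a field containing $2n(F)-1$ independent slopes.

\subsubsection{Proof of Lemma~\ref{lem:resonant} when there is a cut}
We use induction on $|C|$. A \emph{cut} is a partition $C=X\sqcup Y$ with $|X|,|Y|\ge2$ and $r(X)+r(Y)\le n+1$. Counting edges shows that equality holds, that $|X|=2r(X)-1$, and that $|Y|=2r(Y)-1$. Since $r$ is now additive over components, $X$ and $Y$ are connected. The number of vertices they share is one more than the number of balanced sides.

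If $e$ is a new edge whose form $a_e$ lies in the spans of both sides, then $X+e$ is a slope circuit. Indeed, $|X+e|=2r(X+e)$, and for $F\subsetneq X$,
\[
|F|+2r(Y)-1=|F\cup Y|\le2r(F\cup Y)-1\le2r(F+e)+2r(Y)-3.
\]

\emph{Neither side is balanced.} Let $x$ be the common vertex. The flexes of $X$ form a line, so $u_x/v_x$ is a rational function of the variables on $V(X)$, homogeneous of degree $1$ in $z$ and $-1$ in $w$. The same holds for $Y$. Hence $u_x/v_x=\kappa z_x/w_x$ for a constant $\kappa\ne0$. Adding a loop of weight $\kappa$ at $x$ to either side gives a smaller resonant graph with at least two vertices. If $\kappa=1$, both are of type (A), and so is $C$. Otherwise both are of type (B) at $x$. Their gains are equal or inverse by \eqref{eq:kappa}, so $C$ is of type (B).

\emph{Only $Y$ is balanced.} Give $Y$ identity colors. It has $2n(Y)-3$ independent edges, so on $Y$ the flex has the form \eqref{eq:body}, with $\varphi\neq0$. Let $e$ join the two common vertices and have color $1$. Then $X+e$ is resonant. Both types are preserved when $e$ is replaced by $Y$.

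\emph{Both sides are balanced.} Call the common vertices $1,2,3$. Give $X$ identity colors, and let $(\delta_i,i)$ be the joints over these vertices in a connected lift of $Y$. Applying \eqref{eq:body} to each side gives
\[
u_i=\alpha+\varphi z_i,\qquad \tau\chi(\delta_i)\,u_i=\alpha'+\varphi'\tau(\delta_i)z_i,\qquad\varphi\varphi'\ne0.
\]
Choose a non-zero $m\in\C^3$ with $\sum m_i=\sum m_i\tau\chi(\delta_i)=0$. Then
\[
\varphi\sum m_i\tau\chi(\delta_i)z_i=\varphi'\sum m_i\tau(\delta_i)z_i .
\]
So $\varphi'/\varphi\in\C(z)$. The same argument for $v$ puts this ratio in $\C(w)$, so it is constant. It follows that $\chi(\delta_i)=\varphi'/\varphi$ whenever $m_i\ne0$. If no $m_i$ vanishes, $C$ is of type (A). If, say, $m_3=0$, then both $\tau\chi$ and $\chi$ agree on $\delta_1$ and $\delta_2$. Hence $\delta_1=\delta_2$, and $C$ is of type (B) at vertex $3$.

\subsubsection{Principal minors}
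From now on $C$ has no cut. In particular $C-y$, obtained by deleting the vertex $y$, is connected for every $y$. We use the following theorem.

\begin{lemma}[{Loewy \cite[Theorem 1]{L86}}]
Let $M,M'$ be square matrices of size at least $4$ with equal corresponding principal minors. Suppose that $M$ is irreducible and that, for each partition of the indices into sets $X,Y$ of size at least $2$, one of the blocks $M[X,Y]$, $M[Y,X]$ has rank at least $2$. Then $M'$ is diagonally similar to $M$ or to its transpose.
\end{lemma}

By Lemma~\ref{lem:det}, $D_{ab}$ and $D_{fg}$ are proportional. Choose an invertible complex diagonal matrix $T_0$ at which they do not vanish. Let $M$ be the projection onto $T_0L_b$ along $L_a$, and $M'$ the projection onto $T_0L_g$ along $L_f$. For diagonal $Z$,
\[
D_{ab}\bigl((I+Z)T_0\bigr)=D_{ab}(T_0)\det(I+ZM),
\]
and similarly for $M'$. So $M$ and $M'$ have the same principal minors.

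The kernel of $M[Y,X]$ is $(L_a\cap\C^X)\oplus(T_0L_b\cap\C^X)$. This block therefore has rank $|X|-2(n-r(Y))=2r(Y)-|Y|\geq 1$. Hence $M$ is irreducible, and Loewy's hypothesis holds because there is no cut. Comparing kernels and images, we obtain an invertible diagonal matrix $s=(s_e)$ such that
\[
\text{(i)}\quad L_f=sL_a,\ \ L_g=sL_b\qquad\text{or}\qquad\text{(ii)}\quad sL_f=L_b^\perp,\ \ sL_g=L_a^\perp,
\]
where $\perp$ refers to the standard bilinear form. Switching and reversing edges change only $s$. Let $\vec a_y\in L_a$ be the vector of coefficients of $z_y$, and define $\vec b_y,\vec f_y,\vec g_y$ likewise. Each is supported on the edges at $y$.

\subsubsection{Case (i)}
If $C-y$ is unbalanced, it has rank $n-1$, so the vectors of $L_a$ vanishing on it form a line. The same holds for $L_b$. Therefore
\begin{equation}\label{eq:aligned}
\vec f_y=\lambda_y\,s\,\vec a_y,\qquad \vec g_y=\mu_y\,s\,\vec b_y
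\end{equation}
for some scalars $\lambda_y,\mu_y$. Suppose that this holds for all $y$. A non-loop edge $e=ij$ gives $\lambda_is_e=\mu_is_e=1$ and $\lambda_js_e=\mu_js_e=\chi(\gamma_e)$. So $\lambda=\mu$ and $\chi(\gamma_e)=\lambda_j/\lambda_i$. A loop at $y$ has weight $\mu_y/\lambda_y=1$. Thus $C$ is of type (A).

We may now assume that some $C-x$ is balanced. Give it identity colors and direct the other edges into $x$. There is at most one loop, and it is at $x$. Let $\gamma_1,\dots,\gamma_m$ be the distinct colors of the non-loop edges at $x$. If $m\le2$, the non-loop edges are near-balanced at $x$. If there is also a loop, their flexes form a line, which must be the one found in Section~\ref{sec:flexes}. So $C$ is of type (B).

Let $m\ge3$. We claim that $s$ is constant on the non-loop edges. Note that $\vec a_y=\vec b_y=\vec f_y=\vec g_y$ for $y\ne x$. If $C-y$ is unbalanced for all $y\neq x$, the claim follows from \eqref{eq:aligned}, because $C-x$ is connected. Suppose that $C-y$ is balanced for some $y\ne x$. If $n\ge3$, the edges meeting one component of $C-x-y$ form a balanced graph attached at $x$ and $y$. They use only one of the colors $\gamma_i$ at $x$, so they are one side of a cut, which is impossible. If $n=2$, then $C$ consists of four parallel edges. The functions $1,\tau,\btau$ are linearly independent on any three rotations, so $L_a\cap L_b$ is spanned by $\vec a_y$. It contains $s^{-1}\vec a_y$, and the claim follows.

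Now $\vec f_x$ lies in $sL_a$ and vanishes on $C-x$. Hence $\tau\chi(\gamma_i)=\alpha+\beta\tau(\gamma_i)$ for some constants $\alpha,\beta$. Taking absolute values at three points of the unit circle gives $\alpha\beta=0$. If $\beta=0$, the non-loop edges have $r_f<n$, contrary to \eqref{eq:strict}. So $\alpha=0$, and the non-loop edges are $\chi$-balanced. After switching they have the flex $(z,w)$. If there is a loop, this spans their flexes, so the loop has weight $1$. Thus $C$ is of type (A).

\subsubsection{Case (ii)}
Here $s\vec f_x\perp\vec b_y$ and $s\vec g_x\perp\vec a_y$ for all $x,y$. Let distinct vertices $x,y$ be joined by $m\ge1$ edges, directed into $x$, and write $s_i,\tau_i,\chi_i$ for the values on these edges. The $\tau_i$ are distinct, and
\begin{equation}\label{eq:orth}
\sum s_i\tau_i=\sum s_i\btau_i=\sum s_i\chi_i\tau_i=\sum s_i\chi_i\btau_i=0.
\end{equation}
So $m\ge2$. If $m=2$, then $\tau_2=-\tau_1$, $s_1=s_2$ and $\chi_1=\chi_2$. In that case $\chi$ is trivial on the half-turn, so $\chi^3=1$.

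If $n\ge3$, the underlying simple graph is $2$-connected. Since $|C|=2n$, the graph $C$ is a cycle with every edge doubled. Direct it cyclically. The relation $s\vec f_y\perp\vec b_y$ says that $s_{e'}=-\chi(\gamma_e)s_e$ when $e$ enters $y$ and $e'$ leaves it. So $\chi$ takes the value $\pm1$ around the cycle, and this value is $1$ because $\chi^3=1$. Thus $C$ is of type (A).

If $n=2$ and $m=2$, each vertex $y$ has a loop. Subtracting the relations $s\vec f_y\perp\vec b_y$ and $s\vec g_y\perp\vec a_y$ shows that its weight is $1$, so $C$ is of type (A).

If $n=2$ and $m\ge3$, we may assume that $y$ has no loop. Then $s\vec f_y\perp\vec b_y$ gives $\sum s_i=0$. Together with \eqref{eq:orth}, this forces $m=4$ and determines $(s_i)$ up to scale. Now $x$ has no loop either, so $\sum s_i\chi_i=0$. The vector $(s_i\chi_i)$ thus satisfies the same three equations as $(s_i)$. Hence the $\chi_i$ are equal, and $C$ is of type (A). This proves Lemma~\ref{lem:resonant} and Proposition~\ref{prop:resonant}.\qed

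\section{Rigidity}\label{sec:rigidity}

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:split} and the theorem of \cite{MT14}, it suffices to prove the following proposition. (For $k=2$ the lattice in \cite{MT14} is generic. This makes no difference, since infinitesimal rigidity is invariant under affine maps.)

\begin{prop}
Let $\chi\neq1$. An edge set is independent in \eqref{eq:system} if and only if it is $\chi$-sparse.
\end{prop}

When $(k,\chi)=(4,\tau^2)$ we have $f=b$ and $g=a$. For a slope circuit, the coefficients of $D_{ab}$ are the numbers \eqref{eq:real}, up to sign, and those of $D_{fg}$ are their conjugates. The two polynomials are proportional exactly when these numbers lie on a line through $0$. Exchanging $S$ and $C\setminus S$ conjugates them, so the line must be an axis. By Lemma~\ref{lem:det}, in this case \emph{a slope circuit is dependent if and only if it is real}.

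\subsubsection{Necessity}
Condition (S1) is Lemma~\ref{lem:basic}(a). Conditions (S2) and (S3) follow from the flexes in Section~\ref{sec:flexes}. The exceptional case has just been dealt with.

\subsubsection{Sufficiency}
Let $E$ be a minimal dependent set satisfying (S1). It has a nowhere zero stress. Its rank is $|E|-1<r_f(E)+r_g(E)$, so some flex has $\theta\ne0$. By Lemmas~\ref{lem:basic}(c) and~\ref{lem:slopes}, the support of $\theta$ contains a slope circuit $C$. From (S1) and \eqref{eq:dominate} we get $r_f(C)=r_g(C)=r(C)$. If $C$ were independent, Lemma~\ref{lem:basic}(a) would make it collapsed. Hence $E=C$.

If $(k,\chi)=(4,\tau^2)$, then $E$ is real. Otherwise at least one of $\tau\chi$ and $\btau\chi$ lies outside $\{\tau,\btau\}$, and Lemma~\ref{lem:rank} forces $\epsilon(E)=0$. Then $r$ is additive over the components of $E$, so $E$ is connected. If $E$ is balanced, it has $2n(E)-2$ edges and violates (S2). If it is rotational, it has $2n(E)$ edges, and both $\tau\chi$ and $\btau\chi$ are non-trivial. This leaves only $k=6$, and $E$ violates (S3) by Proposition~\ref{prop:resonant}.\qed

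\subsubsection{Checking the conditions}
By the greedy algorithm, it is enough to test independence. The proof shows that a set is independent if and only if it satisfies (S1) and its slope circuits are independent. Matroid union tests (S1). It also tests the inequalities $|F|\le2r(F)-1$, by doubling each edge in turn.

Under (S1) we have $|F|\le2r(F)$ for all $F$. By submodularity, the sets attaining equality are closed under intersection. So the slope circuits are pairwise disjoint, and they are the fundamental circuits of any maximal set with independent slopes. For each one, normalize $D_{ab}$ and $D_{fg}$ using one non-zero coefficient, found by matroid union. Equality of two such determinants, in which each variable has a coefficient matrix of rank at most one, is decidable in deterministic polynomial time by a theorem of Chatterjee, Ghosh, Gurjar and Raj \cite[Theorem 1.3]{CGGR}.

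\subsection{Proof of Theorem~\ref{thm:pinned}}
A $\Gamma'$-motion that vanishes over $P$ has all the constants in \eqref{eq:sym} equal to zero, so it is $\Gamma'$-periodic. Complexify as in Lemma~\ref{lem:split}, and define functions on $\Gamma'\backslash\Gamma$ by $U_i(\delta)=\btau(\delta)u_{(\delta,i)}$ and $V_i(\delta)=\tau(\delta)v_{(\delta,i)}$. Let $\rho$ be the representation of $\Gamma$ on such functions by right translation. The bars over $e=ij$ give the block of equations
\begin{equation}\label{eq:block}
\tau\rho(\gamma_e)U_j-U_i=t_e\bigl(\btau\rho(\gamma_e)V_j-V_i\bigr),
\end{equation}
where $U_i=V_i=0$ for $i\in P$. As before, ranks may be computed over $\C(z,w)$.

On the line spanned by the function $\btau$, the system restricts to \eqref{eq:system} with
\begin{equation}\label{eq:scalar}
f_e=u_j-u_i,\qquad g_e=\btau^2(\gamma_e)v_j-v_i,
\end{equation}
and with the pinned variables set to zero. For these forms and connected $F$, the right-hand side of \eqref{eq:pinned} is $r_f(F)+r_g(F)$.

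\subsubsection{Necessity}
If there is no non-zero motion, the restricted system has rank $2(n-|P|)$. A basis of its rows is $P$-sparse, by Lemma~\ref{lem:basic}(a) and \eqref{eq:body}.

\subsubsection{Sufficiency}
In a $P$-sparse graph, a connected subgraph $F$ has at most $2n(F)-1$ edges. It has at most $2n(F)-2$ if it is $\tau$-balanced, and at most $2n(F)-3$ if it is balanced. Summing over components gives $|F|\le2r(F)-1$ for all non-empty $F$. By Lemma~\ref{lem:slopes}, the slopes are algebraically independent. For a $P$-Laman graph the system \eqref{eq:block} is square. So, by matroid union, the next lemma finishes the proof.

\begin{lemma}
Suppose that $E=E_1\sqcup E_2$, where the forms $f_e$ of \eqref{eq:scalar} are independent on $E_1$ and the $g_e$ are independent on $E_2$. Then the rows \eqref{eq:block}, $e\in E$, are independent for generic values of the $t_e$.
\end{lemma}
\begin{proof}
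We use induction on $|E|$. Let $E\neq\emptyset$ have $n'$ unpinned vertices. Either $|E|\le2n'-1$, or $|E|\le2n'$ and some edge has a pinned end. So some unpinned vertex $x$ has degree at most three, with loops counted twice. Direct its edges away from $x$; this only multiplies their slopes by constants. A stress assigns a row vector $\sigma_e$ to each edge.

Suppose that $x$ has no loop. The columns of $x$ give $\sum\sigma_e=\sum t_e\sigma_e=0$, summed over the edges at $x$. If there are at most two such edges, they carry no stress and we delete them.

If there are three, then two of them lie in the same part $E_i$. Say these are $e_1$ and $e_2$, with heads $y_1,y_2$ and colors $\gamma_1,\gamma_2$. Delete $x$ and add to that part an edge $e'$ from $y_1$ to $y_2$, colored $\gamma_1^{-1}\gamma_2$. Its form is a non-zero multiple of the difference of the forms of $e_1$ and $e_2$, so the hypothesis is preserved. Now specialize to $t_{e_1}=t_{e_2}$, keeping the slopes otherwise generic. Then $\sigma_{e_3}=0$ and $\sigma_{e_1}=-\sigma_{e_2}$. The difference of the blocks of $e_2$ and $e_1$ is $\tau\rho(\gamma_1)$ times the block of $e'$, with the generic slope $\btau^2(\gamma_1)t_{e_1}$. By induction $\sigma=0$. Independence for these special slopes implies generic independence.

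Finally, let $x$ have a loop, of color $\gamma$ and slope $t$. The hypothesis gives $\tau(\gamma)\ne\btau(\gamma)$. There is at most one other edge at $x$. Let $t'$ be its slope, or a new indeterminate if there is none. The columns of $x$ show that the stress on the loop annihilates
\[
t'(\tau\rho(\gamma)-I)-t(\btau\rho(\gamma)-I).
\]
The eigenvalues of this matrix are $t'(\tau(\gamma)\mu-1)-t(\btau(\gamma)\mu-1)$, where $\mu$ is an eigenvalue of $\rho(\gamma)$. They are non-zero for generic $t,t'$. So the edges at $x$ carry no stress, and we delete them.
\end{proof}

The two halves of the proof show that the $P$-sparse sets are the independent sets of the restricted system. They are the sets with independent slopes that satisfy \eqref{eq:pinned}. Hence matroid union and the greedy algorithm decide in polynomial time whether a $P$-Laman subgraph exists.

\subsubsection{Proof of Corollary~\ref{cor:ultra}}
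We may replace $\Gamma'$ by $\Gamma'\cap\Lambda$. Let $x$ carry the three loops. The framework is $\Lambda$-rigid, so by Theorem~\ref{thm:pinned} a $\Gamma'$-motion vanishing over $x$ is zero.

Let $q$ be a $\Gamma'$-motion. The loops triangulate each $\Lambda$-orbit of joints over $x$, so $q$ is trivial on each such orbit. By \eqref{eq:sym} the angular velocities agree. After subtracting a trivial motion, $q$ is constant on each of these orbits. For $\lambda\in\Lambda$, the $\Gamma'$-motion $y\mapsto q_{\lambda y}-q_y$ then vanishes over $x$, and so it is zero. Thus $q$ is a $\Lambda$-motion, and it is trivial.\qed

\section{Frameworks that compute}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. We may take $\Lambda=\Z[\omega]$, where $\omega=e^{2\pi i/3}$. Let $\varrho$ be the rotation $z\mapsto\omega z$.

\subsection{Plates and signals}

\subsubsection{Plates}
Let $H=\Lambda_H\rtimes C_j$, where $N\Lambda\le\Lambda_H\le\Lambda$ and $j\mid k$. An \emph{$H$-plate} consists of a base vertex with the following loops. Three are colored $\alpha,\beta,\alpha+\beta$, for a basis $\alpha,\beta$ of $\Lambda_H$. For each non-trivial $\gamma\in C_j$, two more are colored $z\mapsto\gamma z$ and $z\mapsto\gamma z+N$. The components of the lift are indexed by $\Gamma/H$. Each contains a triangulated lattice, to which every other joint is attached by two non-parallel bars. So each component is infinitesimally rigid as an infinite framework.

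A \emph{link} between two plates is an edge between two new vertices, each joined to the base vertex of its plate by two edges, colored by the identity and by translation by $N$. The new vertices move with their plates, and the links have generic directions. A link has the identity color unless we say otherwise.

Our graphs consist of plates and links, and contain one $\Gamma$-plate, called the \emph{ground}. Modulo trivial motions, we may assume that a $\Gamma'$-motion vanishes on the ground. The constants in \eqref{eq:sym} are then zero, so the velocities are bounded. Hence the component $\delta H$ of a plate moves by a translation $\xi(\delta)$, and $\xi(\gamma\delta)=\tau(\gamma)\xi(\delta)$ for $\gamma\in\Gamma'$.

\subsubsection{Signals}
The \emph{signal} of a plate in direction $d$ is the function $y_d(\delta)=\langle\tau(\delta)d,\xi(\delta)\rangle$ on $\Gamma'\backslash\Gamma$. We identify this set with $\Lambda/N\Lambda$ by $\delta\mapsto\delta^{-1}(0)$. Signals then lie in the space $\mathcal M$ of real functions on $\Lambda/N\Lambda$, and right translation becomes the natural action of $\Gamma$ on $\mathcal M$. A link with vector $d$ and color $\gamma$ imposes exactly the condition
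\[
y_d=\gamma\cdot y'_{\btau(\gamma)d}
\]
on the signals $y,y'$ of its two plates.

The motion of an $N\Lambda$-plate is given by its signals in two directions, and these are arbitrary. A \emph{wire} is an $N\Lambda$-plate with one link to the ground. Its signals in all other directions are non-zero multiples of a single arbitrary element of $\mathcal M$, which determines its motion.

A subspace $W\subseteq\mathcal M$ is \emph{constructible} if there is a graph of plates and links, with a distinguished output wire, whose motions fixing the ground are mapped bijectively onto $W$ by the output signal.

\begin{lemma}\label{lem:gates}
The subspaces
\[
K=\{y:\ y(\lambda+1)=y(\lambda)\text{ for all }\lambda\},\qquad
\Pi=\{y:\ y+\varrho y+\varrho^2y=0\}
\]
are constructible. If $W$ and $W'$ are constructible, so are $\gamma W$ for $\gamma\in\Gamma$, the intersection $W\cap W'$, and, when this intersection is zero, the sum $W\oplus W'$. Each operation adds a bounded number of edges.
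\end{lemma}
\begin{proof}
For $K$, link an $(N\Lambda+\Z)$-plate to the ground and to a wire. For $\Pi$, link an $(N\Lambda\rtimes C_3)$-plate to a wire. This works because a plane vector is determined by its projections on three directions at angles $2\pi/3$, and these can be any three numbers with sum zero.

For $\gamma W$, link a new wire to the output wire, with color $\gamma$. For the other two operations, take the two graphs with a common ground. Linking their output wires gives $W\cap W'$. For the sum, link a new $N\Lambda$-plate to both output wires and to a new wire. The new output is a linear combination of the two old ones with non-zero coefficients. It determines both of them when $W\cap W'=0$.
\end{proof}

\subsection{Arithmetic with subspaces}

\subsubsection{Fourier decomposition}
We describe subspaces of $\mathcal M$ by their complexifications. Since $3\nmid N$, the non-trivial characters of $\Lambda/N\Lambda$ fall into $\varrho$-orbits of size three. So $\mathcal M\otimes\C$ is the sum of the constants and of three-dimensional \emph{pieces}, each with an orbit of characters as its basis. All the subspaces below respect this decomposition. The space $\Pi$ contains no constants, and it meets each piece in the plane $y_1+y_2+y_3=0$.

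Call a piece \emph{active} if it contains a character $\varepsilon_1$ with $\varepsilon_1(1)=1$. Put $\zeta=\varepsilon_1(\omega)\ne1$, $\varepsilon_2(\lambda)=\varepsilon_1(\omega\lambda)$ and $\varepsilon_3(\lambda)=\varepsilon_1(\omega^2\lambda)$. In this basis the shift $Sy(\lambda)=y(\lambda+1)$ acts by
\[
S=\operatorname{diag}(1,\zeta,\zeta^{-1}).
\]
The three entries are distinct because $N$ is odd. The active pieces correspond bijectively to the $N$th roots of unity $\zeta\ne1$. The space $K$ is spanned by the constants and by the vectors $\varepsilon_1$ of the active pieces.

\subsubsection{A coordinate frame}
The sum $K\oplus\Pi$ is direct. It contains every active piece and agrees with $\Pi$ on the other pieces. Intersect its nine translates by $a+b\omega$, where $0\le a,b\le2$. Three distinct characters are linearly independent on these nine points, so the result is zero on each inactive piece. Intersecting further with $\Pi$ gives a constructible space $\Pi_0$ that equals $\Pi$ on the active pieces and has no other components.

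By the Vandermonde determinant, $\Pi_0\oplus(S\Pi_0\cap S^2\Pi_0)$ is direct and is the sum of the active pieces. Intersecting it with $K$ and rotating, we construct spaces $K_1,K_2,K_3$ that are the coordinate lines in each active piece and have no other components. From now on only the active pieces matter. In each of them, the constructible spaces
\[
J=\Pi_0\cap(K_2\oplus K_3),\qquad
Z=K_2\oplus\bigl(\Pi_0\cap(K_1\oplus K_3)\bigr),\qquad
Z'=K_1\oplus K_2
\]
are the line through $(0,1,-1)$, the plane $y_1+y_3=0$, and the plane $y_3=0$.

\subsubsection{Evaluating polynomials}
Suppose that in each active piece $W$ is either zero or the line through some $(1,x,0)$. The spaces
\[
\bigl(((W\oplus J)\cap Z)\oplus K_3\bigr)\cap Z',\qquad
\bigl(((W\oplus K_3)\cap Z)\oplus J\bigr)\cap Z',\qquad S^aW
\]
have the same form, with $x$ replaced by $x+1$, $x-1$ and $\zeta^ax$. All the sums are direct, and zero components remain zero. By composing these operations we can add $\pm\zeta^a$ to $x$.

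Start from $W=K_1$, add the monomials of $Q_1$ one at a time, and intersect with $K_1$. The result is $K_1$ in the pieces where $Q_1(\zeta)=0$, and zero in the others. Continue with $Q_2,\dots,Q_s$. The dimension of the final space is the number of common zeros $\zeta\ne1$ with $\zeta^N=1$. This proves the first statement of Theorem~\ref{thm:hard}.

Each step uses the current space once, together with auxiliary graphs of bounded size. So the size of the graph is linear in $s$ and the sum of the absolute values of the coefficients. Reducing exponents modulo $N$, each color has $O(\log N)$ bits.

\subsubsection{Hardness}
We reduce from one-in-three satisfiability without negated variables, which is NP-complete \cite[Problem LO4]{GJ79}. For an instance with $m$ variables and at least one clause, let $\pi_1,\dots,\pi_m$ be the first $m$ primes greater than $3$, and let $N$ be their product. At an $N$th root of unity, the polynomial
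\[
X_i(x)=\frac1{\pi_i}\sum_{j=0}^{\pi_i-1}x^{jN/\pi_i}
\]
takes the value $0$ or $1$. Every assignment of values occurs, by the Chinese remainder theorem. For each clause $\{a,b,c\}$ take the integer polynomial $\pi_a\pi_b\pi_c(X_a+X_b+X_c-1)$. These polynomials have a common zero among the $N$th roots of unity if and only if the instance is satisfiable, and $1$ is not a zero.

The resulting graph can be built in polynomial time. Its generic frameworks are $\Gamma'$-rigid if and only if the instance is unsatisfiable. Pinning the ground leaves the same space of motions, which gives the pinned statement.\qed

\end{document}
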